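\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exa}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
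\newcommand{\cP}{\mathcal{P}}
\newcommand{\tW}{\widetilde{W}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Big Ramsey degrees for binary free amalgamation classes via parameter words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zucker's theorem that $\forb(\cF)$ has finite big Ramsey degrees whenever $\cF$ is a finite set of finite irreducible structures in a finite binary relational language. The only Ramsey-theoretic input is the Carlson--Simpson lemma for words over a growing alphabet, a proof of which is included.
\end{abstract}

By Ramsey's theorem \cite{Ram}, however the $n$-element subsets of a countably infinite set are finitely colored, some infinite subset sees just one color. Once the set carries a structure, and the subset is required to be a copy of that structure, one color is usually too much to hope for. Sierpi\'nski's coloring of pairs of rationals, which compares the usual order with an enumeration, takes both of its values on every copy of $\mathbb{Q}$. What survives is a bound. Laver showed that the number of unavoidable colors on $n$-element subsets of $\mathbb{Q}$ is bounded in terms of $n$, and Devlin \cite{Dev} found the best bound.

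The same question can be asked for any Fra\"iss\'e class $\cK$ with limit $\bK$. The \emph{big Ramsey degree} of $\bA\in\cK$ is the least $t$ such that every finite coloring $\chi$ of $\emb(\bA,\bK)$ takes at most $t$ values on $\eta\circ\emb(\bA,\bK)$ for some $\eta\in\emb(\bK,\bK)$. If there is such a $t<\omega$ for each $\bA\in\cK$, then $\cK$ has \emph{finite big Ramsey degrees}.

Call a relational language \emph{binary} if its symbols have arity at most two. Distinct points of a structure are \emph{related} if some binary relation holds between them in one order or the other, and a structure is \emph{irreducible} if any two distinct points are related. For a set $\cF$ of finite irreducible structures, the finite structures into which no member of $\cF$ embeds form a free amalgamation class $\forb(\cF)$. The basic examples are the classes of graphs omitting a clique of a given size. Dobrinen \cite{Dob0,Dob} proved that these have finite big Ramsey degrees, introducing coding trees and using forcing to prove Ramsey theorems about them. Zucker \cite{Zuc} simplified her method and obtained the following result, of which we give a new proof.

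\begin{theorem*}[Zucker]
If $\cF$ is a finite set of finite irreducible structures in a finite binary relational language $\cL$, then $\cK=\forb(\cF)$ has finite big Ramsey degrees.
\end{theorem*}

The conclusion can fail for infinite $\cF$ \cite{Sauer}, and a recent preprint of Hu \cite{Hu} gives a counterexample with ternary relations. The exact degrees for the classes in the theorem are characterized in \cite{Exact}; we make no attempt to optimize our bound.

The earlier proofs each rest on a Ramsey theorem for trees developed for the purpose. Zucker proves his by forcing and the Erd\H{o}s--Rado theorem, and then bounds the sizes of envelopes in a coding tree. Cholak, Dobrinen and Towsner \cite{CDT} carry out the forcing within arithmetic for the Henson graphs, and note that their method adapts to the general case. Balko, Chodounsk\'y, Dobrinen, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Zucker \cite{Succ} remove the forcing. They prove an abstract Ramsey theorem for trees with a successor operation, by way of a Ramsey space of ``fat subtrees,'' and apply it to a tree of partial types. For triangle-free graphs there is a much shorter route: Hubi\v{c}ka \cite{Hub} deduces the result directly from the theorem of Carlson and Simpson \cite{CS} on parameter words. His method handles forbidden structures with at most three points, and he suggests in \cite[Section 7.1]{Hub} that larger ones call for coloring objects of higher dimension than words.

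We show that words suffice in all cases, provided the alphabet is allowed to grow. A vertex will be a finite \emph{table} of small members of $\cK$, and two vertices may be related only if the later table records the consequences of that relation. To embed $\bK$, we must therefore fill in, for each vertex $u$, a large number of entries in the tables of all later vertices. The new idea is to treat this whole task as a single letter of the alphabet, an \emph{instruction}. Suppose we are interested in the color of a finite set $S$. If $u\notin S$, the instruction for $u$ is just a constant letter, and the Ramsey theorem makes the color independent of constant letters. If $u\in S$, the instruction can be replaced by a marker, because its effect on the tables of $S$ can be computed from their earlier entries. Only boundedly many letters are left to influence the color. In particular, there are no coding trees, no ages to preserve and no closures to compute, and the Ramsey theorem we use does not mention $\cK$.

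Several ingredients are borrowed. The overall plan, in which a universal structure is read off from words and colors are counted by first occurrences of letters, is that of \cite{Hub}. Vertices carrying arrays indexed by earlier levels appear in work on hypergraphs \cite{Hyper}. Listing small subsets of $\bK$ ahead of each vertex is modeled on the structure $\mathbf{Y}$ of \cite[Section 5]{Zuc}, and our use of two positions for each vertex parallels the free levels of \cite{Succ}.

Section~\ref{Sec:Tables} builds the structure of tables. Section~\ref{Sec:Words} derives the Ramsey theorem for parameter words from the Carlson--Simpson lemma. Section~\ref{Sec:Instructions} associates an embedding of $\bK$ to each parameter word, and Section~\ref{Sec:Degrees} proves the main theorem. An appendix proves the Carlson--Simpson lemma from textbook facts about ultrafilters. The arguments in Section~\ref{Sec:Words} and the appendix are standard, and a reader who knows them needs only the definitions in Section~\ref{Sec:Words} and the statement of Theorem~\ref{Thm:Shapes}.

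\subsection*{Notation}

A natural number $m$ is the set $\{0,\dots,m-1\}$, so $I\subseteq m$ means that every element of $I$ is less than $m$. The power set of $m$ is $\cP(m)$. Sequences are indexed from $0$. We write $|w|$ for the length of a sequence $w$ and $w|_m$ for its initial segment of length $m$, and we denote concatenation by juxtaposition.

\section{Enumerated structures and tables}
\label{Sec:Tables}

\textbf{Fix} $\cL$, $\cF$ and $\cK$ as in the main theorem, and fix $k\geq 2$ so that every member of $\cF$ has at most $k$ points. We may assume that $\cK$ contains a nonempty structure, and we take the Fra\"iss\'e limit $\bK$ to have underlying set $\omega$. All we use about $\bK$ is that a countable structure embeds into $\bK$ iff it embeds no member of $\cF$.

A finite structure is \emph{enumerated} if its underlying set is a natural number. For distinct points $c_0,\dots,c_{r-1}$ of a structure $\bM$, let $\bM(c_0,\dots,c_{r-1})$ be the enumerated structure for which $i\mapsto c_i$ is an embedding into $\bM$. For $J=\{j_0<\dots<j_{r-1}\}\subseteq\omega$, put $\bK_J=\bK(j_0,\dots,j_{r-1})$. Let $\Sigma$ be the finite set of nonempty enumerated members of $\cK$ with at most $k$ points.

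\begin{defin}
\label{Def:Star}
Let $\bB$, $\bC$ and $\bP$ be enumerated structures. We write $\bB*_\bP\bC$ for the enumerated structure $\bD$, if one exists, which has some size $r+2$ and satisfies
$$\bD(0,\dots,r-1,r)=\bB,\qquad \bD(0,\dots,r-1,r+1)=\bC,\qquad \bD(r,r+1)=\bP.$$
\end{defin}

Any two points of $\bD$ lie together in one of these three substructures. As $\cL$ is binary, $\bD$ is therefore unique. So for any structure $\bM$ and any tuple $(\bar c,a,b)$ of distinct points,
\begin{equation}
\label{Eq:Star}
\bM(\bar c,a,b)=\bM(\bar c,a)*_{\bM(a,b)}\bM(\bar c,b).
\end{equation}

\begin{defin}
\label{Def:Table}
A \emph{table} is a pair $(m,x)$, where $m<\omega$ and $x$ is a partial function from $\cP(m)$ to $\Sigma$ such that $x(\emptyset)$ is a one-point structure.

Let $(m,x)$ and $(m',y)$ be tables with $m<m'$, and let $\bP$ be an enumerated structure with two points. The two tables are \emph{$\bP$-linked} if
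$$y(I\cup\{m\})=x(I)*_\bP y(I)\quad\text{for every } I\in\dom(x)\text{ with }|x(I)|<k.$$
This includes the demand that both sides be defined.
\end{defin}

Taking $I=\emptyset$, we see that $\bP=y(\{m\})$, and that the two points of $\bP$ induce $x(\emptyset)$ and $y(\emptyset)$ respectively. Hence we can define a countable structure $\bG$ on the set of all tables as follows. The point $(m,x)$ induces $x(\emptyset)$. If $g$ and $g'$ are $\bP$-linked, then $\bG(g,g')=\bP$. All other pairs are unrelated.

\begin{exa}
Let $\cK$ be the class of graphs with no $4$-clique, and $k=4$. Suppose that four tables $(m_i,x_i)$ with $m_0<m_1<m_2<m_3$ were pairwise adjacent. Then $x_1$, $x_2$ and $x_3$ would have an edge at $\{m_0\}$. So $x_2$ and $x_3$ would have a triangle at $\{m_0,m_1\}$, and $x_3$ would have a $4$-clique at $\{m_0,m_1,m_2\}$. But the $4$-clique is not in $\Sigma$.
\end{exa}

\begin{prop}
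\label{Prop:GEmbeds}
The structure $\bG$ embeds into $\bK$.
\end{prop}

\begin{proof}
It suffices to show that if $1\leq r\leq k$ and the tables $g_i=(m_i,x_i)$, $i<r$, are pairwise related, then they induce a member of $\cK$. Related tables are linked, so we may assume that $m_0<\dots<m_{r-1}$. Put $I_i=\{m_0,\dots,m_{i-1}\}$. We show by induction on $i$ that
$$x_j(I_i)=\bG(g_0,\dots,g_{i-1},g_j)\quad\text{whenever } i\leq j<r.$$
For $i=0$ this is the definition of $\bG$. Assume it for $i$, let $i<j<r$, and put $\bP=\bG(g_i,g_j)$. The tables $g_i$ and $g_j$ are $\bP$-linked, and $|x_i(I_i)|=i+1<k$. So by \eqref{Eq:Star},
$$x_j(I_{i+1})=x_i(I_i)*_\bP x_j(I_i)=\bG(g_0,\dots,g_i,g_j).$$
This completes the induction. Now $\bG(g_0,\dots,g_{r-1})=x_{r-1}(I_{r-1})\in\Sigma\subseteq\cK$.
\end{proof}

\section{Ramsey theorems for parameter words}
\label{Sec:Words}

This section does not refer to structures. Its starting point is the following form of the Carlson--Simpson lemma \cite{CS}. Karagiannis \cite[Theorem 3]{Kar} derives it from the Hales--Jewett theorem, and a short proof with ultrafilters is in the appendix. For a finite sequence $t$, let $t[a]$ be the result of replacing each occurrence of $\lambda$ in $t$ by $a$.

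\begin{theorem}
\label{Thm:CS}
Let $\Delta_0\subseteq\Delta_1\subseteq\cdots$ be nonempty finite sets with union $\Delta$, let $\lambda\notin\Delta$, and let $\Delta^{<\omega}$ be finitely colored. Then there are $t\in\Delta^{<\omega}$ and $t_0,t_1,\ldots\in(\Delta\cup\{\lambda\})^{<\omega}$, with each $t_i$ beginning with $\lambda$, such that all of the sequences
$$t\,t_0[a_0]\cdots t_{r-1}[a_{r-1}]\qquad(r<\omega,\ a_i\in\Delta_i)$$
have the same color.
\end{theorem}

Let $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ be finite sets with union $\Gamma$, and let $o\in\Gamma_0$. We call the members of $\Gamma$ \emph{constants}, and we call $o$ the \emph{blank}.

\begin{defin}
\label{Def:Words}
Let $X$ be a set disjoint from $\Gamma$, whose members we call \emph{symbols}.
\begin{enumerate}
\item
An \emph{$X$-word} is a finite or infinite sequence $V$ with $V(j)\in\Gamma_j\cup X$ for all $j<|V|$. Its \emph{shape} is the list of the distinct symbols occurring in it, in order of first occurrence.
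\item
A \emph{parameter word} is a $\{\lambda_0,\lambda_1,\dots\}$-word $W$ of shape $(\lambda_0,\lambda_1,\dots)$. We write $\tW(i)$ for the position of the first $\lambda_i$ in $W$.
\item
Given a parameter word $W$ and an $X$-word $V$, we form $W\cdot V$ as follows. If $V$ is finite, first truncate $W$ to length $\tW(|V|)$. Then replace each $\lambda_i$ by $V(i)$.
\end{enumerate}
\end{defin}

Since $\tW$ is strictly increasing, and in particular $\tW(i)\geq i$, the sequence $W\cdot V$ is an $X$-word with the same shape as $V$. If $W'$ is another parameter word, then so is $W\cdot W'$, and $(W\cdot W')\cdot V=W\cdot(W'\cdot V)$.

For the rest of the section, $\Lambda$ is a finite set of symbols. For a finite $\Lambda$-word $s$, let $E(s)$ be the set of finite $\Lambda$-words which have $s$ as an initial segment and have the same shape as $s$.

\begin{lemma}
\label{Lem:Fusion}
For every finite coloring $\chi$ of the finite $\Lambda$-words, there is a parameter word $W$ such that $\chi(W\cdot V)=\chi(W\cdot s)$ for all $s$ and all $V\in E(s)$.
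\end{lemma}

\begin{proof}
We first treat a single $s$, of length $n$, and find a suitable $W$ beginning with $\lambda_0\cdots\lambda_{n-1}$. For a sequence $y$, let $\overline{y}$ be obtained by changing $y(j)$ to the blank whenever $y(j)\in\Gamma\setminus\Gamma_j$. Let $\Lambda_s$ be the set of symbols in $s$. Apply Theorem~\ref{Thm:CS} to the sets $\Delta_i=\Gamma_{n+i}\cup\Lambda_s$ and the coloring $y\mapsto\chi(\overline{sy})$. Let $W$ be obtained from
$$\overline{\lambda_0\cdots\lambda_{n-1}\,t\,t_0[\lambda_n]\,t_1[\lambda_{n+1}]\cdots}$$
by replacing each $c\in\Lambda_s$ by some $\lambda_j$ with $s(j)=c$. Every $V\in E(s)$ has the form $sa_0\cdots a_{r-1}$ with $a_i\in\Delta_i$, and then $W\cdot V=\overline{s\,t\,t_0[a_0]\cdots t_{r-1}[a_{r-1}]}$. So $\chi(W\cdot V)$ is constant on $E(s)$.

There are finitely many $\Lambda$-words of each finite length, so we can list the finite ones as $s_0,s_1,\dots$ in order of nondecreasing length. Put $W_0=\lambda_0\lambda_1\cdots$ and $W_{i+1}=W_i\cdot Z_i$, where $Z_i$ is given by the previous paragraph for $s_i$ and the coloring $V\mapsto\chi(W_i\cdot V)$. For $j>i$, the map $V\mapsto Z_j\cdot V$ sends $E(s_i)$ into itself. Hence $V\mapsto\chi(W_j\cdot V)$ is constant on $E(s_i)$ for every $j>i$. Once $|s_j|>N$, the part of $W_j$ up to and including the first $\lambda_N$ no longer changes. So the $W_j$ converge to a parameter word $W$, and each finite $V$ satisfies $W\cdot V=W_j\cdot V$ for all large $j$. This $W$ is as required.
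\end{proof}

\begin{theorem}
\label{Thm:Shapes}
For every finite coloring $\chi$ of the finite $\Lambda$-words, there is a parameter word $W$ such that $\chi(W\cdot V)$ depends only on the shape of the finite $\Lambda$-word $V$.
\end{theorem}

\begin{proof}
We prove this for words $V$ with at most $d$ distinct symbols, by induction on $d$ and for all $\chi$ at once. The case $d=|\Lambda|$ is the theorem. Let $W$ be given by Lemma~\ref{Lem:Fusion}. It works for $d=0$, since the words without symbols form $E(\emptyset)$.

To pass from $d$ to $d+1$, apply the inductive hypothesis to the finite coloring
$$\chi'(s)=\Big(\chi(W\cdot s),\ \big(\chi(W\cdot(sc))\big)_{c\in\Lambda}\Big)$$
to obtain $W'$. We claim that $W\cdot W'$ works. The first coordinate of $\chi'$ takes care of words with at most $d$ symbols. Suppose $V$ has $d+1$ symbols. Let $c$ be the last entry of its shape, and let $s$ be the part of $V$ before the first $c$. Then $W'\cdot V\in E((W'\cdot s)c)$, so
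$$\chi(W\cdot W'\cdot V)=\chi\big(W\cdot((W'\cdot s)c)\big).$$
The right side is determined by $c$ and $\chi'(W'\cdot s)$, hence by $c$ and the shape of $s$.
\end{proof}

\section{Instructions}
\label{Sec:Instructions}

\textbf{From now on}, $\Gamma_m$ is the set of partial functions from $\cP(m)$ to $m$, and the blank is the empty function. We call these constants \emph{instructions}. Let $\cJ$ be the set of nonempty subsets of $\omega$ with fewer than $k$ elements. We treat the members of $\cJ$ as symbols, formally distinct from the instructions.

\begin{defin}
\label{Def:Execute}
Given a $\cJ$-word $w$, we define a partial function $w^*$ from finite subsets of $\omega$ to $\cJ\cup\{\emptyset\}$. Put $w^*(\emptyset)=\emptyset$. For $I\subseteq m<|w|$, put
$$w^*(I\cup\{m\})=w(a(I))$$
if $a=w(m)$ is an instruction, $I\in\dom(a)$ and $w(a(I))\in\cJ$. Otherwise $w^*(I\cup\{m\})$ is undefined.
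\end{defin}

Thus an instruction $a$ at position $m$ copies the symbol at the earlier position $a(I)$ to the address $I\cup\{m\}$. In particular, the restriction of $w^*$ to $\cP(\ell)$ depends only on $w|_\ell$.

\begin{prop}
\label{Prop:Program}
For every parameter word $W$, there are an infinite $\cJ$-word $U$ and numbers $p_0<q_0<p_1<q_1<\cdots$ such that, writing
$$w=W\cdot U,\qquad \ell_v=\tW(p_v),\qquad m_v=\tW(q_v),$$
the following hold for every $v<\omega$.
\begin{enumerate}
\item
$U(p_v)$ is blank, and $w^*(I)\subseteq v$ whenever $I\subseteq\ell_v$ and $w^*(I)$ is defined.
\item
$U(q_v)$ is an instruction $a_v$. Its domain consists of those $I\subseteq\ell_v$ for which $w^*(I)$ is defined and has at most $k-2$ elements, and $w(a_v(I))=w^*(I)\cup\{v\}$ for each such $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_0=0$. Suppose that $U|_{p_v}$ has been built, and that all of its symbols are subsets of $v$. This determines $w|_{\ell_v}$, and hence $w^*$ on $\cP(\ell_v)$, where all of its values are subsets of $v$. So the required domain of $a_v$ is known.

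Append a blank to $U$, followed by the finitely many $J\in\cJ$ with $\max(J)=v$. For each $I$ in the required domain, $w^*(I)\cup\{v\}$ is one of the symbols just appended, say at position $i$, and we put $a_v(I)=\tW(i)$. The function $a_v$ belongs to $\Gamma_q$ for all large $q$. Append blanks until such a position $q=q_v$ is reached, write $a_v$ there, and put $p_{v+1}=q_v+1$.
\end{proof}

For each $W$, fix such a $U$, together with the rest of the notation of Proposition~\ref{Prop:Program}. We define $\phi_W\colon\omega\to\bG$ by $\phi_W(v)=(m_v,x_v)$, where
$$\dom(x_v)=\cP(\ell_v)\cap\dom(w^*)\qquad\text{and}\qquad x_v(I)=\bK_{w^*(I)\cup\{v\}}.$$
This is a table, since $\ell_v<m_v$, $|w^*(I)|<k$ and $x_v(\emptyset)=\bK_{\{v\}}$. The next lemma describes the effect of $a_u$ on a later table purely in terms of other entries. We will use it twice.

\begin{lemma}
\label{Lem:Effect}
Let $u<v$ and $\bP=\bK(u,v)$. Suppose that $m<\ell_v$, $W(m)=\lambda_{q_u}$ and $I\subseteq m$. Then $x_v(I\cup\{m\})$ is defined iff $I\in\dom(x_u)$ and $|x_u(I)|<k$, and in that case
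$$x_v(I\cup\{m\})=x_u(I)*_\bP x_v(I).$$
\end{lemma}

\begin{proof}
We have $w(m)=a_u$ and $I\cup\{m\}\subseteq\ell_v$. So by item 2 of Proposition~\ref{Prop:Program}, $x_v(I\cup\{m\})$ is defined iff $I\in\dom(a_u)$. By item 1, $|x_u(I)|=|w^*(I)|+1$ for $I\in\dom(x_u)$, so this is the stated condition. When it holds, $J=w^*(I)$ is a subset of $u$, and $w^*(I\cup\{m\})=J\cup\{u\}$. The displayed equation then reads $\bK_{J\cup\{u,v\}}=\bK_{J\cup\{u\}}*_\bP\bK_{J\cup\{v\}}$, which is \eqref{Eq:Star}.
\end{proof}

\begin{cor}
\label{Cor:Embedding}
For every parameter word $W$, we have $\phi_W\in\emb(\bK,\bG)$.
\end{cor}

\begin{proof}
If $u<v$, then $\ell_u<m_u<\ell_v<m_v$. Lemma~\ref{Lem:Effect} with $m=m_u$ shows that $\phi_W(u)$ and $\phi_W(v)$ are $\bK(u,v)$-linked.
\end{proof}

\section{Ramsey degrees for structures}
\label{Sec:Degrees}

It remains to describe the image of an $n$-element set under $\phi_W$ by a word with boundedly many symbols. Fix $n\geq1$, and take as symbols the members of the finite set
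$$\Lambda=\Sigma^n\sqcup\{\alpha_i,\beta_i: i<n\}.$$

\begin{defin}
\label{Def:Code}
Let $W$ be a parameter word, with $U$, $p_v$ and $q_v$ as above, and let $S=\{v_0<\dots<v_{n-1}\}\subseteq\omega$. The finite $\Lambda$-word $V_{W,S}$ is obtained from the first $q_{v_{n-1}}+1$ letters of $U$ by making the following changes.
\begin{enumerate}
\item
Each $J\in\cJ$ is replaced by $(\bK_{J\cup\{v_i\}})_{i<n}\in\Sigma^n$.
\item
For each $i<n$, the letters at positions $p_{v_i}$ and $q_{v_i}$ are replaced by $\alpha_i$ and $\beta_i$ respectively.
\end{enumerate}
\end{defin}

\begin{prop}
\label{Prop:Decode}
The tuple $(\phi_W(v_i))_{i<n}$ can be recovered from the structure $\bK_S$ and the word $z=W\cdot V_{W,S}$, by a rule which does not otherwise depend on $W$ or $S$.
\end{prop}

\begin{proof}
The numbers $\ell_{v_i}$ and $m_{v_i}$ are the positions of the first $\alpha_i$ and the first $\beta_i$ in $z$. Note also that for $j<|z|$, we have $w(j)\in\cJ$ iff $z(j)\in\Sigma^n$, and then $z(j)=(\bK_{w(j)\cup\{v_i\}})_{i<n}$.

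We recover the domains and values of all the $x_{v_i}$ simultaneously, by recursion on the size of the address. The entry $x_{v_i}(\emptyset)$ is read from $\bK_S$, and $x_{v_i}$ is undefined outside $\cP(\ell_{v_i})$. Every remaining entry has the form $x_{v_i}(I\cup\{m\})$ with $I\subseteq m<\ell_{v_i}$. There are three cases.
\begin{itemize}
\item
Suppose $z(m)$ is an instruction $a$. Then $w(m)=a$. So the entry is defined iff $I\in\dom(a)$ and $z(a(I))\in\Sigma^n$, and it is then coordinate $i$ of $z(a(I))$.
\item
Suppose $z(m)=\beta_j$, and put $u=v_j$. Then $W(m)=\lambda_{q_u}$, and $u<v_i$ because $m_u\leq m<\ell_{v_i}$. By Lemma~\ref{Lem:Effect}, whether the entry is defined, and its value if so, are determined by $\bK_S$ and the entries of $x_{v_j}$ and $x_{v_i}$ at the smaller address $I$.
\item
Otherwise $z(m)$ is some $\alpha_j$ or lies in $\Sigma^n$. Then $w(m)$ is blank or lies in $\cJ$, and the entry is undefined.\qedhere
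\end{itemize}
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $\bA\in\cK$ have $n\geq1$ points, and let $\chi\colon\emb(\bA,\bK)\to r$ be a coloring with $r<\omega$. Use Proposition~\ref{Prop:GEmbeds} to fix $\psi\in\emb(\bG,\bK)$. By Corollary~\ref{Cor:Embedding}, $\psi\circ\phi_W\in\emb(\bK,\bK)$ for every parameter word $W$.

If $f\in\emb(\bA,\bK)$ has image $S=\{v_0<\dots<v_{n-1}\}$, define the \emph{order} of $f$ to be the bijection $\sigma\colon\bA\to n$ with $f(a)=v_{\sigma(a)}$ for all $a\in\bA$. The order of $f$ determines $\bK_S$. So by Proposition~\ref{Prop:Decode}, the map $\phi_W\circ f$ is determined by $\sigma$ and the word $W\cdot V_{W,S}$. Hence for each $\sigma$ there is an $r$-coloring $\chi_\sigma$ of the finite $\Lambda$-words such that
$$\chi_\sigma(W\cdot V_{W,f[\bA]})=\chi(\psi\circ\phi_W\circ f)$$
for every parameter word $W$ and every $f$ of order $\sigma$. Words not of this form get color $0$.

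Let $W$ be given by Theorem~\ref{Thm:Shapes} for the product of the $n!$ colorings $\chi_\sigma$, and put $\eta=\psi\circ\phi_W$. Then $\chi(\eta\circ f)$ depends only on the order of $f$ and the shape of $V_{W,f[\bA]}$. A shape is a list of distinct members of $\Lambda$, so there are at most $(|\Lambda|+1)!$ shapes. The big Ramsey degree of $\bA$ is therefore at most $n!\,(|\Sigma|^n+2n+1)!$.
\end{proof}

\appendix

\section{Appendix: Idempotent ultrafilters}

We prove Theorem~\ref{Thm:CS} by the method of minimal idempotents, as in \cite{BBH,HM1}. For a semigroup $M$, let $\beta M\supseteq M$ be the semigroup of ultrafilters on $M$, where
$$C\in pq\iff\{s:\{t: st\in C\}\in q\}\in p.$$
Idempotents are ordered by setting $q\leq p$ iff $q=pq=qp$. The following facts can be found in Chapters 1, 2 and 4 of \cite{HS}.

\begin{fact}
Let $M$ and $N$ be semigroups.
\begin{enumerate}
\item
A homomorphism $h\colon N\to M$ extends to a homomorphism $h\colon\beta N\to\beta M$, given by $h(q)=\{C: h^{-1}[C]\in q\}$.
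\item
$\beta M$ contains an idempotent, and below every idempotent there is a minimal one.
\item
If $q\in\beta M$ is a minimal idempotent, then $q(\beta M)q$ is a group with identity $q$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{Thm:CS}]
Let $M=\Delta^{<\omega}$ and $N=(\Delta\cup\{\lambda\})^{<\omega}$ under concatenation, and view $\beta M$ as a subsemigroup of $\beta N$. For $a\in\Delta$, the map $h_a(y)=y[a]$ extends to a homomorphism $h_a\colon\beta N\to\beta M$ which is the identity on $\beta M$.

Choose a minimal idempotent $p$ of $\beta M$, and a minimal idempotent $q\leq p$ of $\beta N$. Each $h_a(q)$ is an idempotent of $\beta M$ below $p$, so $h_a(q)=p$. Let $\rho$ be the inverse of $q\lambda q$ in the group $q(\beta N)q$. Then $q=q\lambda\rho q$, and applying $h_a$ gives
\begin{equation}
\label{Eq:Return}
p=p\,a\,h_a(\rho)\,p\qquad\text{for every }a\in\Delta.
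\end{equation}

Let $C$ be the color class belonging to $p$, and call $s\in M$ \emph{good} if $C\in sp$. We build finite sets $P_i$ of good sequences, starting with $P_0=\{\emptyset\}$. Given $P_i$, equation \eqref{Eq:Return} shows that for each $s\in P_i$ and $a\in\Delta_i$, the set of $z\in M$ satisfying
$$sz\in C\qquad\text{and}\qquad C\in s\,z\,a\,h_a(\rho)\,p$$
belongs to $p$. Choose $z_i$ in the intersection of these finitely many sets. Then for each such $s$ and $a$, the set of $y\in N$ for which $s\,z_i\,a\,y[a]$ is good belongs to $\rho$. Choose $y_i$ in the intersection of these sets, and put
$$P_{i+1}=\{s\,z_i\,a\,y_i[a]: s\in P_i,\ a\in\Delta_i\}.$$

Finally, let $t=z_0$ and $t_i=\lambda\,y_i\,z_{i+1}$. Each sequence $t\,t_0[a_0]\cdots t_{r-1}[a_{r-1}]$ with $a_i\in\Delta_i$ equals $sz_r$ for some $s\in P_r$, and so lies in $C$.
\end{proof}

\begin{rem}
In Theorem~\ref{Thm:CS} the blocks $t_i$ are used consecutively. The stronger statement in which blocks may be skipped fails for infinite alphabets \cite{HM2}, and we do not use it.
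\end{rem}

\begin{thebibliography}{99}

\bibitem{Succ}
M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il and A. Zucker, Ramsey theorem for trees with successor operation, arXiv:2311.06872.

\bibitem{Exact}
M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, L. Vena and A. Zucker, Exact big Ramsey degrees for finitely constrained binary free amalgamation classes, arXiv:2110.08409.

\bibitem{Hyper}
M. Balko, D. Chodounsk\'y, J. Hubi\v{c}ka, M. Kone\v{c}n\'y and L. Vena, Big Ramsey degrees of 3-uniform hypergraphs are finite, \emph{Combinatorica} \textbf{42} (2022).

\bibitem{BBH}
V. Bergelson, A. Blass and N. Hindman, Partition theorems for spaces of variable words, \emph{Proc. London Math. Soc.} \textbf{68} (1994), 449--476.

\bibitem{CS}
T. J. Carlson and S. G. Simpson, A dual form of Ramsey's theorem, \emph{Adv. Math.} \textbf{53} (1984), 265--290.

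\bibitem{CDT}
P. Cholak, N. Dobrinen and H. Towsner, The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$, arXiv:2606.30885.

\bibitem{Dev}
D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{Dob0}
N. Dobrinen, The Ramsey theory of the universal homogeneous triangle-free graph, \emph{J. Math. Log.} \textbf{20} (2020), 2050012.

\bibitem{Dob}
N. Dobrinen, The Ramsey theory of Henson graphs, \emph{J. Math. Log.} \textbf{23} (2023).

\bibitem{HM1}
N. Hindman and R. McCutcheon, One sided ideals and Carlson's theorem, \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 2559--2567.

\bibitem{HM2}
N. Hindman and R. McCutcheon, Partition theorems for left and right variable words, \emph{Combinatorica} \textbf{24} (2004), 271--286.

\bibitem{HS}
N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, 2012.

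\bibitem{Hu}
Y. Hu, Big Ramsey degrees and structures in relational languages, arXiv:2610.25715.

\bibitem{Hub}
J. Hubi\v{c}ka, Big Ramsey degrees using parameter spaces, arXiv:2009.00967.

\bibitem{Kar}
N. Karagiannis, A combinatorial proof of an infinite version of the Hales--Jewett theorem, \emph{J. Comb.} \textbf{4} (2013); arXiv:1402.4112.

\bibitem{Ram}
F. P. Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} \textbf{30} (1930), 264--286.

\bibitem{Sauer}
N. Sauer, Canonical vertex partitions, \emph{Combin. Probab. Comput.} \textbf{12} (2003), 671--704.

\bibitem{Zuc}
A. Zucker, On big Ramsey degrees for binary free amalgamation classes, \emph{Adv. Math.} \textbf{408} (2022), 108585; arXiv:2004.13162.

\end{thebibliography}

\end{document}
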